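\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem{example}{Example}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Uniformly virtually special $3$-manifold groups]{Some uniformly virtually special hyperbolic $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chesebro, DeBlois and Wilton proved that if a finite-volume hyperbolic $3$-manifold $M$ decomposes into right-angled ideal polyhedra, then some finite-index subgroup of $\pi_1M$ is word-quasiconvex in some right-angled Coxeter group. We control both the index and the Coxeter group. In general they can be bounded in terms of the isometry types of the polyhedra alone, and the index is at most doubly exponential in the volume. For augmented link complements the bounds are absolute: one right-angled Coxeter group contains a subgroup of index at most $24$ of every hyperbolic augmented link group, as a word-quasiconvex subgroup. We also show that no absolute bound on the index holds for the whole class, even if quasiconvexity is not required.
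\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a complete hyperbolic $3$-manifold of finite volume. A \emph{right-angled ideal decomposition} of $M$ presents it as a finite union of ideal polyhedra, all of whose dihedral angles are $\pi/2$, with faces glued in pairs by isometries. For a finite simplicial graph $\Lambda$, the \emph{right-angled Coxeter group} $W_\Lambda$ with \emph{nerve} $\Lambda$ is generated by the vertices of $\Lambda$, subject to the relations $a^2=1$ for each vertex $a$ and $ab=ba$ for each edge $ab$. A subgroup $G<W_\Lambda$ is \emph{word-quasiconvex} if, in the Cayley graph for these generators, geodesics between elements of $G$ stay uniformly close to $G$.

The main theorem of Chesebro--DeBlois--Wilton \cite[Theorem 1.1]{CDW} says that if $M$ has a right-angled ideal decomposition, then a finite-index subgroup of $\pi_1M$ is isomorphic to a word-quasiconvex subgroup of a right-angled Coxeter group. Wise \cite{Wise} and Agol \cite{Agol13} have since reached the same conclusion for all finite-volume hyperbolic $3$-manifolds. None of these theorems estimates the index or the size of the Coxeter group. Our first result does both, for every manifold considered in \cite{CDW}.

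\begin{thm}\label{t:effective}
There is a constant $C$ with the following property. Let $\calp$ be a finite set of right-angled ideal polyhedra, with $n$ faces in total. Then there are a prime power $q\le\exp(\exp(Cn))$ and a right-angled Coxeter group $W_\calp$ on at most $q^4$ generators such that, whenever $M$ decomposes into isometric copies of members of $\calp$, the kernel of some homomorphism $\pi_1M\to\GL_4(\F_q)$ is isomorphic to a word-quasiconvex subgroup of $W_\calp$. Under the Generalized Riemann Hypothesis one can take $q\le\exp(Cn)$.
\end{thm}

Neither the number of copies nor the gluing pattern matters here. For instance, one Coxeter group and one bound serve for all of the pairwise incommensurable one-cusped manifolds of \cite[Theorem 1.5]{CDW}, which are built from octahedra and cuboctahedra. Since the number of faces of a right-angled ideal polyhedron is comparable to its volume, we also obtain:

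\begin{cor}\label{c:volume}
There is a constant $C'$ such that if $M$ has a right-angled ideal decomposition, then $\pi_1M$ has a normal subgroup of index at most $\exp(\exp(C'\vol M))$ that is isomorphic to a word-quasiconvex subgroup of a right-angled Coxeter group. Under the Generalized Riemann Hypothesis the bound improves to $\exp(C'\vol M)$.
\end{cor}

The principal examples in \cite{CDW} are the complements of \emph{augmented links}. Such a link is made from a prime, twist-reduced link diagram by adding an unknotted circle around every twist region, and every hyperbolic link complement is a Dehn filling of the complement of one. Their polyhedra can be arbitrarily complicated, so Theorem \ref{t:effective} gives no common bound for them. Our second theorem shows that there is one all the same.

\begin{thm}\label{t:augmented}
There is a right-angled Coxeter group $W$ such that, for every augmented link $L$ with hyperbolic complement, $\pi_1(S^3-L)$ has a normal subgroup of index at most $24$ that is isomorphic to a word-quasiconvex subgroup of $W$.
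\end{thm}

The quotient is a subgroup of the symmetric group $S_4$, and the number $4$ comes from the Four Color Theorem. The proof does not produce a special cover of the square complex used in \cite{CDW}. Instead it introduces new hyperplanes, which keep the old ones from osculating. The group $W$ is then made independent of $L$ by means of the product structure theorem for planar graphs \cite{DJMMUW}. The argument applies to a larger class of decompositions, which we call \emph{mirrored}; see Theorem \ref{t:mirrored}.

Right-angled Coxeter groups are linear over $\Z$, so inducing a representation gives the following. By contrast, the invariant trace fields of augmented links have unbounded degree \cite[\S7.2]{CDW}.

\begin{cor}
There is an integer $N$ such that every hyperbolic augmented link group embeds in $\GL_N(\Z)$.
\end{cor}

The best that one could hope for, in view of Theorem \ref{t:augmented}, is an absolute bound on the index for all right-angled ideal decompositions. This is false.

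\begin{thm}\label{t:lower}
There are a constant $c>0$ and a sequence of manifolds $M_p$ with right-angled ideal decompositions, with $\vol M_p\to\infty$, such that every subgroup of $\pi_1M_p$ that embeds in a right-angled Coxeter group has index at least
\[ c\,\frac{\log\vol M_p}{\log\log\vol M_p}. \]
The number of polyhedra in the decomposition of $M_p$ does not depend on $p$.
\end{thm}

We do not know the true rate of growth between Theorem \ref{t:lower} and Corollary \ref{c:volume}, or whether $24$ is optimal. Nor do we know whether a single Coxeter group would serve for all right-angled ideal decompositions if the index were left unrestricted.

Earlier uniform results concern arithmetic groups. Agol--Long--Reid \cite{ALR} virtually embedded all the Bianchi groups in one right-angled reflection group of $\mathbb{H}^6$. Chu \cite{Chu} showed that index at most $120$ suffices there, and DeBlois--Miller--Patel \cite{DMP} gave bounds throughout the commensurability classes. Outside the arithmetic setting, the preprint of Bering--Futer \cite{BF} states a bound for prime alternating links that is factorial in the crossing number. There are lower bounds in \cite{BF} and in \cite{APT}, but they concern special covers of particular cube complexes. Theorem \ref{t:lower} applies to all embeddings.

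Section \ref{sec:prelim} sets up the criterion for quasiconvexity that we use. Theorem \ref{t:effective} is proved in Section \ref{sec:congruence}, Theorem \ref{t:augmented} in Sections \ref{sec:augmented} and \ref{sec:universal}, and Theorem \ref{t:lower} in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Labeled graphs}

We will use a version of the embedding criterion of Haglund--Wise \cite{HW} that mentions only one-skeleta. Graphs have no loops.

\begin{dfn}
Let $\Lambda$ be a finite simplicial graph, and let $Z$ be a graph whose edges are labeled by vertices of $\Lambda$. A \emph{square} of $Z$ is a closed path labeled $abab$, where $a$ and $b$ are adjacent in $\Lambda$. We call $Z$ a \emph{$\Lambda$-graph} if:
\begin{enumerate}
\item[(a)] distinct edges at a vertex have distinct labels; and
\item[(b)] two edges at a vertex whose labels are adjacent in $\Lambda$ are consecutive sides of a square.
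\end{enumerate}
We say $Z$ is \emph{simply connected} if attaching a $2$-cell along each square yields a connected, simply connected complex. A group is \emph{$\Lambda$-special} if it acts on a simply connected $\Lambda$-graph, preserving labels, so that the action on vertices is free and has finitely many orbits.
\end{dfn}

\begin{lemma}[Cf.~\cite{HW}]\label{l:criterion}
A $\Lambda$-special group is isomorphic to a word-quasiconvex subgroup of $W_\Lambda$.
\end{lemma}

\begin{proof}
Let $G$ act on $Z$ as in the definition, and fix a vertex $z_0$. For a vertex $z$, let $\delta(z)\in W_\Lambda$ be the product of the labels along a path from $z_0$ to $z$. This is well defined because $Z$ is simply connected.

By Tits' solution of the word problem \cite[Theorem 3.4.2]{Davis}, a word in the generators can be converted into any given reduced word for the same element by deleting subwords $aa$ and transposing consecutive letters that are adjacent in $\Lambda$. By (a) and (b), these moves can be carried out on paths in $Z$ without moving their endpoints. Hence every reduced word for $\delta(z)^{-1}\delta(z')$ labels a path from $z$ to $z'$. It follows that $\delta$ is injective and that its image contains the vertices of every geodesic between two of its points.

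Put $\rho(g)=\delta(gz_0)$. Since $G$ preserves labels, $\delta(gz)=\rho(g)\delta(z)$ for all $z$. So $\rho$ is a homomorphism, and it is injective because $G$ acts freely on vertices. The image of $\delta$ is a finite union of $\rho(G)$-orbits, and therefore lies in a bounded neighborhood of $\rho(G)$.
\end{proof}

We will twice build a $\Lambda$-graph by blowing up the vertices of another graph. The next lemma checks simple connectivity in that situation.

\begin{lemma}\label{l:blowup}
Let $Z$ be a connected graph that becomes simply connected when $2$-cells are attached along a family $\mathcal S$ of closed paths. Let $Z'$ be a $\Lambda$-graph, and let $Z'\to Z$ be a map taking vertices to vertices and edges to edges or vertices. Suppose that:
\begin{enumerate}
\item the fiber over each vertex is nonempty, and is simply connected in the sense above;
\item each edge of $Z$ has a lift, and any two of its lifts are joined by a sequence of lifts in which consecutive terms are opposite sides of a square whose other sides lie in fibers; and
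\item each member of $\mathcal S$ is the image of a square.
\end{enumerate}
Then $Z'$ is simply connected.
\end{lemma}

\begin{proof}
First fill in only the squares that lie in fibers and those described in (2). By (1), collapsing each fiber to a point does not change $\pi_0$ or $\pi_1$. The result is $Z$ with each edge replaced by a family of parallel edges, which by (2) are linked together by bigons. So the projection to the graph $Z$ induces isomorphisms on $\pi_0$ and $\pi_1$. By (3), the remaining squares kill this fundamental group.
\end{proof}

\subsection{The dual graph}\label{sec:dual}

Let $M=\HH/\Gamma$ have a right-angled ideal decomposition. It lifts to a tiling of $\HH$, and $\Gamma$ permutes the tiles freely with finitely many orbits. The \emph{dual graph} $D$ has a vertex for each tile and an edge for each face of the tiling. Each edge of the tiling is surrounded by four tiles and four faces, and opposite faces among these are coplanar. We call the corresponding $4$-cycle of $D$ an \emph{edge cycle}. Filling in the edge cycles gives the dual $2$-complex. This is a deformation retract of $\HH$ \cite[\S2.2]{CDW}, so it is simply connected.

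We use the hyperboloid model, with $\langle x,y\rangle=x_1y_1+x_2y_2+x_3y_3-x_4y_4$. For a face $f$ of a right-angled ideal polyhedron $P$, let $u_f$ be the outward unit normal, so that $P$ is defined by the inequalities $\langle x,u_f\rangle\le0$. Say that two faces \emph{abut} if they share an edge. We need two standard facts.
\begin{enumerate}
\item[(N1)] For distinct faces $f$ and $g$ of $P$, the product $\langle u_f,u_g\rangle$ equals $0$ if they abut, equals $-1$ if they share only an ideal vertex, and is less than $-1$ otherwise.
\item[(N2)] The normals of the faces of $P$ that abut $f$ span $u_f^\perp$.
\end{enumerate}
The first belongs to the theory of acute-angled polyhedra; see \cite[\S\S3--4]{Vinberg}. The second holds because the sides of an ideal polygon have no common point, common ideal point or common perpendicular.

\section{Congruence covers}\label{sec:congruence}

The use of congruence subgroups to separate totally geodesic surfaces is familiar from work of Long \cite{Long} and Bergeron--Haglund--Wise \cite{BHW}. Here we observe that the prime can be chosen by looking at the polyhedra alone, and then we estimate its size. The estimate follows the strategy of Koiran \cite{Koiran} and Kuperberg \cite{Kuperberg}.

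\subsection{Good primes}

Fix a finite set $\calp$ of right-angled ideal polyhedra, with $n$ faces in total. In each member of $\calp$ choose three consecutive faces around an ideal vertex. Seen from that vertex, the corresponding half-spaces intersect in the region above a right-angled half-strip, and the isometry group of $\HH$ acts simply transitively on ordered triples of half-spaces of this kind. We may therefore position each member so that the three chosen normals are
\begin{equation}\label{e:normalize}
(1,0,0,0),\qquad(0,1,0,0),\qquad(-1,0,1,1).
\end{equation}
Let $\xi\in\R^{4n}$ list the coordinates of all the normals, and let $F=\Q(\xi)$. We show below that $F$ is a number field. Let $\Sigma\subset F$ consist of the nonzero numbers among the coordinates of $\xi$, the inner products of two normals of one member of $\calp$, and the determinants of four normals of one member of $\calp$. A prime $\mathfrak p$ of $F$ is \emph{good} if every element of $\Sigma$ is a unit at $\mathfrak p$.

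For a prime power $q$, let $\Lambda_q$ be the graph whose vertices are the lines in $\F_q^4$ spanned by vectors $v$ with $\langle v,v\rangle=1$, two lines being adjacent when they are orthogonal.

\begin{prop}\label{p:good}
Let $\mathfrak p$ be a good prime with residue field $\F_q$. If $M=\HH/\Gamma$ decomposes into isometric copies of members of $\calp$, then the kernel of some homomorphism $\Gamma\to\GL_4(\F_q)$ is $\Lambda_q$-special.
\end{prop}

\begin{proof}
Let $R\subset F$ be the valuation ring of $\mathfrak p$. For a polyhedron $P$, let $L_P\subset\R^4$ be the $R$-span of its normals. If $P\in\calp$ then, as $\mathfrak p$ is good, $L_P=R^4$ and any four linearly independent normals of $P$ form an $R$-basis of $L_P$. The latter property is invariant under isometries, so it holds for every tile.

Suppose that tiles $P$ and $P'$ meet in a face $f$. Their normals at $f$ differ by a sign, and their faces abutting $f$ are coplanar in pairs. By (N2) they have four independent normals in common up to sign, so $L_P=L_{P'}$. After conjugating $\Gamma$ we may assume that some tile is a member of $\calp$. Then $L_P=R^4$ for every tile, and so $\Gamma<\GL_4(R)$. Let $G<\Gamma$ be the kernel of reduction modulo $\mathfrak p$.

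Label each edge of $D$ by the line spanned by the reduction of a unit normal of the corresponding face. These labels are $G$-invariant. Two normals of one tile are independent, so they belong to an $R$-basis of $R^4$ and have independent reductions. This gives (a). Every edge cycle is a square, since its opposite faces are coplanar and its consecutive faces are orthogonal. If two faces of a tile have adjacent labels, then the inner product of their normals vanishes modulo $\mathfrak p$. Because $\mathfrak p$ is good it is zero, and by (N1) the faces abut. The edge cycle around their common edge gives (b). Thus $D$ is a simply connected $\Lambda_q$-graph, and $G$ is $\Lambda_q$-special.
\end{proof}

\subsection{A small good prime}

Write $\|g\|$ for the sum of the absolute values of the coefficients of a polynomial $g$. In this subsection, implied constants are absolute.

\begin{lemma}\label{l:isolated}
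The point $\xi$ is an isolated real zero of a nonnegative polynomial $E$ with integer coefficients, degree at most $4$, and $\|E\|=O(n)$.
\end{lemma}

\begin{proof}
Consider the following equations on vectors $u_f$: the normalizations \eqref{e:normalize}; $\langle u_f,u_f\rangle=1$; $\langle u_f,u_g\rangle=0$ when $f$ and $g$ abut; and $\langle u_f,u_g\rangle=-1$ when $f$ and $g$ are opposite at an ideal vertex. There are $O(n)$ of them. Let $E$ be the sum of the squares of the differences between their two sides.

At a real solution near $\xi$, the other inner products in (N1) remain less than $-1$. So for each $P\in\calp$ the solution defines an acute-angled polyhedron with the same Coxeter diagram as $P$. The diagram determines the combinatorial type and whether the volume is finite \cite[\S\S3--4]{Vinberg}. By the uniqueness in Andreev's theorem \cite{Andreev}, or by Mostow--Prasad rigidity, an isometry takes $P$ to the new polyhedron and respects the indexing of the faces. By \eqref{e:normalize} it is the identity.
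\end{proof}

The next lemma is a standard perturbation argument from real algebraic geometry; compare \cite[Chapters 12--13]{BPR}.

\begin{lemma}\label{l:height}
Let $\xi\in\R^N$ be an isolated real zero of a nonnegative polynomial $E\in\Z[x_1,\dots,x_N]$ of degree at most $4$, and let $g\in\Z[x_1,\dots,x_N]$. Then $g(\xi)$ is a root of a nonzero polynomial $\chi_0\in\Z[y]$ of degree at most $5^N$. If $\deg g\le4$, then $\chi_0$ may be chosen with
\[ \|\chi_0\|\le\bigl(1+\|g\|\,(4\|E\|)^{2N+2}\bigr)^{5^N}. \]
\end{lemma}

\begin{proof}
Fix a closed ball about $\xi$ containing no other zero of $E$. For $t>0$ let $\xi_t$ minimize $\frac16\sum x_i^6+tE$ on this ball. Comparing with the value at $\xi$ shows that $E(\xi_t)\to0$ as $t\to\infty$, so $\xi_t\to\xi$. For large $t$, therefore, $\xi_t$ is a critical point and satisfies
\[ x_i^5=-t\,\partial_iE(x),\qquad i=1,\dots,N. \]
Let $\mathbf m(x)$ be the vector of the $5^N$ monomials in which every exponent is at most $4$. Replacing a factor $x_i^5$ by $-t\,\partial_iE$ lowers the degree in $x$ of a monomial by at least two. By repeating this we rewrite each entry of $g\mathbf m$ as a $\Z[t]$-linear combination of the entries of $\mathbf m$. We obtain a square matrix $X(t)$ over $\Z[t]$ with $g(\xi_t)\mathbf m(\xi_t)=X(t)\mathbf m(\xi_t)$ for all large $t$.

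One entry of $\mathbf m$ is $1$, so the nonzero polynomial $\chi(t,y)=\det(yI-X(t))$ vanishes at $(t,g(\xi_t))$. Let $\chi_0(y)$ be the coefficient of the highest power of $t$ in $\chi$. Dividing by that power and letting $t\to\infty$ gives $\chi_0(g(\xi))=0$.

If $\deg g\le4$ then the rewriting takes at most $2N+2$ rounds, each of which multiplies norms by at most $4\|E\|$. So the norms of the entries in any row of $X(t)$ sum to at most $\|g\|(4\|E\|)^{2N+2}$. Expanding the determinant gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:effective}]
Apply Lemmas \ref{l:isolated} and \ref{l:height} with $N=4n$. Every element of $\Z[\xi]$ is algebraic of degree at most $5^{4n}$, so by the primitive element theorem $F$ is a number field of degree $d\le5^{4n}$.

The set $\Sigma$ has $O(n^4)$ elements, each of the form $g(\xi)$ with $\deg g\le4$ and $\|g\|\le24$. Each is therefore a root of an integer polynomial of norm at most $\exp(\exp(O(n)))$. After dividing by a power of the variable, we may assume that this polynomial has nonzero constant term. Let $J$ be the absolute value of the product of the leading and constant coefficients of all these polynomials. Then $\log J\le\exp(O(n))$, and every prime of $F$ not dividing $J$ is good. By Chebyshev's estimate some rational prime $p=O(\log 2J)$ does not divide $J$. A prime of $F$ above $p$ has norm $q\le p^d\le\exp(\exp(O(n)))$. Proposition \ref{p:good} and Lemma \ref{l:criterion} now prove the first assertion, with $W_\calp=W_{\Lambda_q}$.

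For the second, multiply each nonzero coordinate of $\xi$ by the leading coefficient of its polynomial. This gives algebraic integers that generate $F$ and whose conjugates have absolute value at most some $B\le\exp(\exp(O(n)))$. The field $F$ has a $\Q$-basis consisting of monomials of degree less than $d$ in these integers. So its discriminant satisfies $|\mathrm{disc}\,F|\le(d!\,B^{d^2})^2$, and $\log|\mathrm{disc}\,F|\le\exp(O(n))$. Under the Generalized Riemann Hypothesis, the number of primes of $F$ of norm at most $x\geq 2$ is
\[ \mathrm{Li}(x)+O\bigl(\sqrt x\,(\log|\mathrm{disc}\,F|+d\log x)\bigr) \]
by \cite[Theorem 1.1]{LO}. At most $d\log_2J$ primes of $F$ divide $J$. Hence there is a good prime of norm at most $\exp(O(n))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:volume}]
Atkinson \cite{Atkinson} proved that a right-angled ideal polyhedron $P$ with $v$ vertices satisfies
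\begin{equation}\label{e:atkinson}
(v-2)V_8/4\le\vol P\le(v-4)V_8/2,
\end{equation}
where $V_8$ is the volume of the regular ideal octahedron. Since $P$ has $v+2$ faces and $v\ge6$, it has at most $8\vol(P)/V_8$ faces. Apply Theorem \ref{t:effective} to the set of polyhedra of $M$, and note that $|\GL_4(\F_q)|\le q^{16}$.
\end{proof}

\section{Augmented links}\label{sec:augmented}

In this section we prove Theorem \ref{t:augmented} with a Coxeter group that still depends on the link. That dependence is removed in Section \ref{sec:universal}.

\subsection{Mirrored decompositions}

As in \cite{CDW}, a right-angled ideal decomposition is \emph{checkered} if its faces are colored black and white, compatibly with the gluing, so that abutting faces of a polyhedron have different colors.

\begin{dfn}
A checkered decomposition of $M$ is \emph{mirrored} if there is an isometric involution $\tau$ of $M$ that exchanges the polyhedra in pairs and fixes every white face pointwise.
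\end{dfn}

\begin{example}[Agol--Thurston]\label{ex:augmented}
The complement of a hyperbolic augmented link has a mirrored decomposition into two polyhedra, in which all black faces are triangles. The white faces lie in the projection plane, and the black faces lie in the disks bounded by the added circles. This holds whatever the parities of the twist regions; see the appendix to \cite{LAD} and, for the involution, \cite[Lemma 7.2]{CDW}.
\end{example}

Fix a mirrored decomposition of $M=\HH/\Gamma$, and let $\widehat\Gamma$ be the group of all lifts to $\HH$ of $\tau$ and of the identity. It preserves the checkered tiling and permutes the tiles freely. It also contains the reflection $r_f$ in each white face $f$ of the tiling, since $r_f$ is the lift of $\tau$ that fixes $f$.

For a tile $P$, let $A(P)$ be the simplicial graph whose vertices are the white faces of $P$, two being adjacent if they abut a common black face of $P$. For a black face $t$ of $P$, the white faces of $P$ abutting $t$ form a clique of $A(P)$, which we denote by $K(P,t)$. By (N2), this clique determines $t$. If $P'$ is the tile on the other side of $t$, then each $f\in K(P,t)$ is continued across $t$ by a coplanar face $f'\in K(P',t)$, and $f\mapsto f'$ is a bijection.

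For the rest of the section, let $k$ be an integer such that every $A(P)$ has a proper vertex coloring by $\{1,\dots,k\}$.

\subsection{Coloring the white planes}

Colorings of neighboring tiles need not agree. We reconcile them by extending partial bijections to permutations, as in the proof of Marshall Hall's theorem \cite{Hall}. The mirror symmetry ensures that no obstruction appears around the edges.

\begin{lemma}\label{l:color}
There are a homomorphism $\eta\co\widehat\Gamma\to S_k$ and a function $c$ from the white faces of the tiling to $\{1,\dots,k\}$ such that:
\begin{enumerate}
\item $c$ restricts to a proper coloring of each $A(P)$;
\item $c(f)=c(f')$ whenever $f'$ continues $f$ across a black face; and
\item $\ker\eta$ preserves $c$ and contains $r_f$ for every white face $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\widehat\Gamma$ permutes the tiles freely, we can choose proper colorings $c_P$ of the graphs $A(P)$ with $c_{\gamma P}(\gamma f)=c_P(f)$ for all $\gamma\in\widehat\Gamma$. For adjacent tiles $P$ and $P'$, define $\sigma(P,P')\in S_k$ as follows. If their common face is white, it is the identity. If it is a black face $t$, then $\sigma(P,P')$ takes $c_{P'}(f')$ to $c_P(f)$ for each $f\in K(P,t)$, and is order-preserving on the remaining colors. This makes sense because proper colorings are injective on cliques. We have
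\[ \sigma(P',P)=\sigma(P,P')^{-1}\quad\text{and}\quad\sigma(\gamma P,\gamma P')=\sigma(P,P')\quad\text{for }\gamma\in\widehat\Gamma. \]

Every edge cycle has the form $P,P',rP',rP$, where $P$ and $P'$ share a black face and $r\in\widehat\Gamma$ is the reflection in the white plane through the edge. The product of $\sigma$ around this cycle is $\sigma(P,P')\sigma(rP',rP)=1$. The dual $2$-complex is simply connected, so there is a function $\theta$ from tiles to $S_k$ with $\theta(P')=\theta(P)\sigma(P,P')$ for all adjacent $P$ and $P'$. By the invariance of $\sigma$, the element $\eta(\gamma)=\theta(\gamma P)\theta(P)^{-1}$ does not depend on $P$. It follows that $\eta$ is a homomorphism.

For a white face $f$ of $P$, set $c(f)=\theta(P)(c_P(f))$. The other tile containing $f$ is $r_fP$, and we have $\theta(r_fP)=\theta(P)$ and $c_{r_fP}(f)=c_P(f)$. So $c$ is well defined and $\eta(r_f)=1$. Property (1) is clear, (2) follows from the definition of $\sigma$, and the identity $c(\gamma f)=\eta(\gamma)(c(f))$ completes (3).
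\end{proof}

\subsection{Embedding in Coxeter groups}

We would like to use the colors as labels, but a tile may have many white faces of one color. To keep these apart we replace the vertex $P$ of $D$ by the cubical cone on the cliques of $A(P)$. This is the fundamental chamber of the Davis complex of $W_{A(P)}$ \cite{Davis}.

Let $\widehat G=\ker\eta$. Let $A$ be the quotient by $\widehat G$ of the disjoint union of all the graphs $A(P)$, and write $[P,f]$ for the image of the vertex $f$ of $A(P)$. Since $\widehat G$ permutes the tiles freely, $A$ is a finite disjoint union of copies of graphs $A(P)$, one for each orbit. Form a graph $\Lambda$ from $A$ by adding vertices $s_1,\dots,s_k$ and $b$, and joining each $s_i$ to $b$ and to every $[P,f]$ with $c(f)\ne i$.

\begin{prop}\label{p:mirrored}
The group $G=\Gamma\cap\widehat G$ is $\Lambda$-special. It is normal in $\Gamma$, and $\Gamma/G$ embeds in $S_k$.
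\end{prop}

\begin{proof}
The second assertion is immediate. For the first, let $Z$ be the graph whose vertices are the pairs $(P,K)$, where $P$ is a tile and $K$ is a possibly empty clique of $A(P)$, with edges of three kinds.
\begin{itemize}
\item If $f\notin K$ and $K\cup\{f\}$ is a clique, an edge labeled $[P,f]$ joins $(P,K)$ to $(P,K\cup\{f\})$.
\item If $f\in K$, an edge labeled $s_{c(f)}$ joins $(P,K)$ to $(r_fP,r_fK)$.
\item If $P$ and $P'$ share a black face $t$, an edge labeled $b$ joins $(P,K(P,t))$ to $(P',K(P',t))$.
\end{itemize}
The group $\widehat G$ acts on $Z$ preserving labels. Its finite-index subgroup $G$ acts on the vertices freely with finitely many orbits.

Consider the edges at a vertex $(P,K)$. Those of the first kind correspond to distinct white faces of $P$, and so have distinct labels. Those of the second kind have distinct labels because $c$ is injective on $K$. There is at most one of the third kind, because $K(P,t)$ determines $t$. This proves (a).

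For (b) there are three cases. Suppose first that two edges at $(P,K)$ have adjacent labels $[P,f]$ and $[P,g]$. Then $K\cup\{f\}$ and $K\cup\{g\}$ are cliques and $f$ is adjacent to $g$, so $K\cup\{f,g\}$ is a clique. The four cliques that agree with $K$ outside $\{f,g\}$ give the required square.

Suppose next that the labels are $s_{c(f)}$ and $[P,g]$, where $f\in K$ and $c(g)\ne c(f)$. Then $g\ne f$, so $f$ belongs to the cliques at both ends of the edge $e$ labeled $[P,g]$. The edge $r_fe$ has the same label as $e$, because $r_f\in\widehat G$. Corresponding ends of $e$ and $r_fe$ are joined by edges labeled $s_{c(f)}$, and we have a square.

Finally, suppose that the labels are $s_{c(f)}$ and $b$, so that $K=K(P,t)$ and $f\in K$. Let $e$ be the edge labeled $b$. The clique at its other end contains the continuation $f'$ of $f$, and $r_{f'}=r_f$ and $c(f')=c(f)$. Again $e$ and $r_fe$ are opposite sides of the required square.

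So $Z$ is a $\Lambda$-graph. To see that it is simply connected, we apply Lemma \ref{l:blowup} to the map $Z\to D$ given by $(P,K)\mapsto P$, with $\mathcal S$ the set of edge cycles. The fiber over $P$, with its squares filled in, is the $2$-skeleton of the union of the coordinate cubes $[0,1]^K$ over all cliques $K$ of $A(P)$. This union is star-shaped about the origin, which gives (1). An edge of $D$ dual to a black face has exactly one lift. The lifts of an edge dual to a white face $f$ of $P$ correspond to the cliques containing $f$. Deleting the other members of such a clique one at a time joins each lift to the one given by $\{f\}$, through squares of the second type. This gives (2). Each edge cycle is the image of a square of the third type, which gives (3).
\end{proof}

\section{A universal Coxeter group}\label{sec:universal}

The nerve $\Lambda$ of Proposition \ref{p:mirrored} grows with the polyhedra. For augmented links, however, it becomes planar when five vertices are deleted. We now show that such nerves can be traded for a fixed one.

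\subsection{Product structure}

\begin{dfn}
A \emph{$w$-layout} of a finite simplicial graph consists of a finite tree $T$, a finite family $(T_h)_{h\in H}$ of nonempty subtrees, and an injection $v\mapsto(h(v),j(v))$ from the vertex set of the graph into $H\times\Z$, such that:
\begin{enumerate}
\item each node of $T$ lies in $T_h$ for at most $w$ indices $h$; and
\item if $u$ and $v$ are adjacent, then $T_{h(u)}$ meets $T_{h(v)}$ and $|j(u)-j(v)|\le1$.
\end{enumerate}
\end{dfn}

A graph has a $w$-layout exactly when it is a subgraph of the strong product of a path with a graph of treewidth less than $w$. This property is preserved by finite disjoint unions. It implies that the chromatic number is at most $2w$, since graphs of treewidth less than $w$ are $w$-colorable.

An \emph{$m$-map graph} has as vertices some of the faces of a plane graph, at most $m$ of them around any vertex, with two faces adjacent if they share a vertex.

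\begin{thm}[\cite{DJMMUW}; \cite{DHHW}, Theorem 5]\label{t:product}
Every finite planar graph has a $9$-layout. For $m\ge3$, every finite $m$-map graph has a $10m$-layout.
\end{thm}

The first statement is the product structure theorem of \cite{DJMMUW}, with treewidth $8$. The cited theorem of \cite{DHHW} places an $m$-map graph in the strong product of a path, a graph of treewidth $3$, and a complete graph on $\ell=m+3\lfloor m/2\rfloor-3$ vertices. The product of the last two factors has treewidth less than $4\ell\le10m$, which gives the second statement.

\subsection{Changing the nerve}

\begin{prop}\label{p:universal}
For all $w$ and $a$ there is a finite simplicial graph $U(w,a)$ with the following property. Suppose that deleting at most $a$ vertices from $\Lambda$ leaves a graph with a $w$-layout. Then every $\Lambda$-special group is $U(w,a)$-special.
\end{prop}

The proof is again modeled on Davis's construction from a chamber with mirrors \cite[Chapter 5]{Davis}. This time the chamber is the product of a tree and a path. Our way of recording adjacency with boundedly many labels is in the spirit of Alon--Marshall \cite{AM}.

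\begin{proof}
It suffices to find a graph $\Lambda'$, with a number of vertices bounded in terms of $w$ and $a$, such that every $\Lambda$-special group is $\Lambda'$-special. We may then take $U(w,a)$ to be the disjoint union of one copy of each graph obeying that bound.

Call the deleted vertices \emph{exceptional} and the others \emph{ordinary}, and fix a $w$-layout on the ordinary vertices. By replacing nodes of $T$ with paths, we may assume that $T$ has valence at most three. Let $I$ be a finite path of consecutive integers containing all $j(v)$ and $j(v)+1$, and let $Q$ be the one-skeleton of the square complex $T\times I$. For ordinary $v$, let $Q_v$ be the one-skeleton of $T_{h(v)}\times[j(v),j(v)+1]$. For exceptional $v$, let $Q_v=Q$. Say that distinct vertices $u$ and $v$ of $\Lambda$ \emph{touch} if $Q_u$ meets $Q_v$. Adjacent vertices touch.

We will construct $\Lambda'$, together with labels $\lambda(v)$ for the vertices of $\Lambda$ and $\lambda(e)$ for the edges of $Q$, taken from two disjoint sets of vertices of $\Lambda'$, so that the following hold.
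\begin{enumerate}
\item[(i)] If $u$ and $v$ touch, then $\lambda(u)\ne\lambda(v)$, and these labels are adjacent if and only if $u$ and $v$ are adjacent in $\Lambda$.
\item[(ii)] If $e$ has an endpoint in $Q_v$, then $\lambda(e)$ is adjacent to $\lambda(v)$ if and only if $e\subset Q_v$.
\item[(iii)] Two edges at a vertex of $Q$ have distinct labels, which are adjacent if and only if the edges span a $2$-cell of $T\times I$. Opposite sides of a $2$-cell have the same label.
\end{enumerate}

\emph{Labeling the vertices.} Choose a root of $T$, and let $\mathrm{top}(h)$ be the node of $T_h$ nearest to it. Order $H$ linearly so that the distance from the root to $\mathrm{top}(h)$ is nondecreasing. Write $h\to h'$ if $h'<h$ and $T_{h'}$ meets $T_h$. In that case $T_{h'}$ contains $\mathrm{top}(h)$, so at most $w-1$ arrows leave $h$. Coloring greedily in increasing order, we find $\kappa\co H\to\{1,\dots,w^2\}$ such that $\kappa(h)\ne\kappa(h')$ whenever a directed path of length one or two leads from $h$ to $h'$. In particular, distinct indices whose subtrees meet have distinct colors.

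Order the ordinary vertices lexicographically by $(h(v),j(v))$, and set
\[ \kappa(v)=\bigl(\kappa(h(v)),\ j(v)\bmod3\bigr),\qquad S(v)=\{\kappa(u)\mid u<v,\ u\text{ adjacent to }v\}. \]
Let $X(v)$ be the set of exceptional neighbors of $v$, and put $\lambda(v)=(\kappa(v),S(v),X(v))$. Each exceptional vertex is its own label. Declare $(\kappa,S,X)$ and $(\kappa',S',X')$ to be adjacent if $\kappa\ne\kappa'$ and either $\kappa\in S'$ or $\kappa'\in S$. An exceptional vertex is adjacent to $(\kappa,S,X)$ when it belongs to $X$, and to another exceptional vertex when it is so in $\Lambda$.

Property (i) is clear if either vertex is exceptional. Let $u<v$ be ordinary vertices that touch. The function $\kappa$ is injective on the set consisting of $v$ and the earlier vertices touching $v$. Indeed, their subtrees all contain $\mathrm{top}(h(v))$, and their values of $j$ lie among three consecutive integers. Hence $\kappa(u)\ne\kappa(v)$, and $\kappa(u)\in S(v)$ exactly when $u$ is adjacent to $v$.

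It remains to see that $\kappa(v)\notin S(u)$. Otherwise some $u'<u$ adjacent to $u$ has $\kappa(u')=\kappa(v)$. A directed path of length at most two leads from $h(v)$ to $h(u')$, so $h(u')=h(v)$. Also $|j(u')-j(v)|\le2$, so $j(u')=j(v)$. Thus $u'=v$, contradicting $u'<u<v$. This proves (i).

\emph{Labeling the edges.} Choose a proper edge coloring $\epsilon$ of $T$ with three colors. For an edge $e$ of $T$ put $B(e)=\{\kappa(h)\mid e\subset T_h\}$. Give each edge $e\times\{j\}$ of $Q$ the \emph{horizontal} label $(\epsilon(e),B(e))$, and give each edge $\{x\}\times[j,j+1]$ the \emph{vertical} label $j\bmod3$. Every horizontal label is adjacent to every vertical one, and no two labels of the same kind are adjacent. This gives (iii).

All these labels are adjacent to every exceptional vertex. For ordinary $v$, declare $\lambda(v)$ adjacent to the vertical label $j(v)\bmod3$ and to the horizontal labels $(\epsilon,B)$ with $\kappa(h(v))\in B$. These rules depend only on $\lambda(v)$. Property (ii) is then clear for exceptional vertices and for vertical edges. For horizontal edges, suppose that $e\subset T$ has an endpoint in $T_h$. If $e\subset T_h$ then $\kappa(h)\in B(e)$. Conversely, if $\kappa(h)=\kappa(h')$ with $e\subset T_{h'}$, then $T_h$ meets $T_{h'}$ and so $h=h'$. This proves (ii). The graph $\Lambda'$ consists of all the labels used, and their number is bounded in terms of $w$ and $a$.

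\emph{The new graph.} Let $G$ be $\Lambda$-special, acting on the simply connected $\Lambda$-graph $Z$. Form $Z'$ by taking a labeled copy $\{z\}\times Q$ of $Q$ for each vertex $z$ of $Z$. For each edge of $Z$ from $z$ to $z'$ labeled $v$, and each vertex $x$ of $Q_v$, join $(z,x)$ to $(z',x)$ by a \emph{connecting} edge labeled $\lambda(v)$. The group $G$ acts on $Z'$ through the first coordinate. It preserves labels, and acts on the vertices freely with finitely many orbits.

Two connecting edges at $(z,x)$ come from edges of $Z$ with distinct labels $u$ and $v$, and these touch at $x$. By (i) the new labels are distinct. If they are adjacent then so are $u$ and $v$, and the resulting square of $Z$ lifts to a square of $Z'$ with second coordinate $x$. If a connecting edge coming from an edge labeled $v$ meets an edge $\{z\}\times e$ with an adjacent label, then $e\subset Q_v$ by (ii), and the two edges span a square. Two edges of $\{z\}\times Q$ are dealt with by (iii). So $Z'$ is a $\Lambda'$-graph.

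Finally, apply Lemma \ref{l:blowup} to the projection $Z'\to Z$, with $\mathcal S$ the set of squares of $Z$. Condition (1) holds because $T\times I$ is contractible. Condition (2) follows from (ii), since each $Q_v$ is nonempty and connected. Condition (3) follows from (i), since adjacent vertices touch. Thus $Z'$ is simply connected.
\end{proof}

The group $W_\Lambda$ is $\Lambda$-special by its action on its Cayley graph, so we record a consequence in passing.

\begin{cor}
Every right-angled Coxeter group with planar nerve is isomorphic to a word-quasiconvex subgroup of the single group $W_{U(9,0)}$.
\end{cor}

We can now prove the general form of Theorem \ref{t:augmented}.

\begin{thm}\label{t:mirrored}
For each $m\ge3$ there is a right-angled Coxeter group $W_m$ with the following property. Let $k=4$ if $m=3$, and $k=20m$ otherwise. If $M$ has a mirrored decomposition whose black faces have at most $m$ sides, then the kernel of some homomorphism $\pi_1M\to S_k$ is isomorphic to a word-quasiconvex subgroup of $W_m$.
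\end{thm}

\begin{proof}
On the boundary sphere of a tile $P$, draw a graph with a vertex in each black face and an edge through each ideal vertex. Its complementary regions correspond to the white faces, and its valence is at most $m$. This exhibits $A(P)$ as an $m$-map graph. By Theorem \ref{t:product}, $A(P)$ has a $10m$-layout and so is $20m$-colorable. If $m=3$, two regions that share a vertex also share an edge. Then $A(P)$ is planar, and it is $4$-colorable by the Four Color Theorem \cite{AH}.

Proposition \ref{p:mirrored} therefore applies with the stated value of $k$. It gives a homomorphism $\pi_1M\to S_k$ with $\Lambda$-special kernel. Deleting $s_1,\dots,s_k$ and $b$ from $\Lambda$ leaves a disjoint union of graphs $A(P)$, which has a $10m$-layout. By Proposition \ref{p:universal} the kernel is $U(10m,k+1)$-special, and Lemma \ref{l:criterion} completes the proof.
\end{proof}

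\begin{proof}[Proof of Theorem \ref{t:augmented}]
By Example \ref{ex:augmented}, Theorem \ref{t:mirrored} applies with $m=3$. Take $W=W_3$ and note that $|S_4|=24$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we prove Theorem \ref{t:lower}. The examples have fundamental groups of bounded rank, and symmetries of large prime order.

\subsection{An obstruction}

The Tits representation embeds a right-angled Coxeter group in $\GL_N(\Z)$ for some $N$, with each generator congruent to the identity modulo $2$. Reducing modulo powers of $2$ shows that the group, and hence each of its subgroups, is residually a finite $2$-group. This is the only property of these groups that we use.

\begin{lemma}\label{l:obstruction}
Let $\Gamma<\mathrm{Isom}(\HH)$ be a lattice that is generated by $r$ elements and normalized by an isometry $z$ of odd prime order $p$. If a subgroup $L<\Gamma$ of index $d$ is residually a finite $2$-group, then $p\le(2d)^{rd}$.
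\end{lemma}

\begin{proof}
Suppose that $p>(2d)^{rd}$. A group of order $p$ acts trivially on any set with fewer than $p$ elements. Since $\Gamma$ has at most $(d!)^r$ subgroups of index $d$, it follows that $z$ normalizes $L$. Since $L$ is generated by $rd$ elements, $H_1(L;\Z/2)$ has at most $2^{rd}$ elements, and so $z$ acts trivially on it.

Let $L_0=L$, and let $L_{i+1}$ be generated by the squares of elements of $L_i$. Each $L_i$ is characteristic in $L$, and for $i\ge1$ the quotient $L/L_i$ is a finite $2$-group with Frattini quotient $H_1(L;\Z/2)$. By a theorem of Burnside \cite[Theorem 5.1.4]{Gorenstein}, an odd-order automorphism of a finite $2$-group that is trivial on the Frattini quotient is trivial. So $z$ acts trivially on every $L/L_i$. The hypothesis on $L$ gives $\bigcap_iL_i=1$, so $z$ centralizes $L$. But a lattice has trivial centralizer in $\mathrm{Isom}(\HH)$.
\end{proof}

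\subsection{A family built from antiprisms}

For $n\ge3$ let $P_n$ be the right-angled ideal $n$-antiprism; see \cite[\S6.1]{CDW}. It has a top and a bottom $n$-gon, $n$ \emph{upper} triangles abutting the top, and $n$ \emph{lower} triangles abutting the bottom. The mirrors through its axis cut it into $2n$ wedges. A wedge has six faces: two mirror faces $a$ and $b$, pieces $u$ and $v$ of the top and bottom, a half $x$ of an upper triangle bisected by $a$, and a half $y$ of a lower triangle bisected by $b$. The faces $a$ and $b$ meet at angle $\pi/n$. The other edges have right angles, and are
\[ au,\quad av,\quad bu,\quad bv,\quad ax,\quad ux,\quad by,\quad vy,\quad xy. \]

Let $\Delta$ be the right-angled Coxeter group on $a,b,u,v,x,y$ with these nine commuting pairs, and put $\mu=ab$. The reflection group of the wedge is then $\Delta_n=\Delta/\langle\!\langle\mu^n\rangle\!\rangle$. It preserves the tiling of $\HH$ obtained by reflecting $P_n$ in its faces.

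The group $\Delta$ is also a lattice. In the upper half-space model, take the region over the square $[0,1]^2$ that lies outside the unit hemispheres $x$ and $y$ centered at $(0,0)$ and $(1,1)$. Let $a,b,u,v$ be its vertical faces over the left, right, lower and upper sides of the square. This is a finite-volume right-angled polyhedron whose edges are the nine listed above.

\begin{lemma}\label{l:fibered}
There are a finite-index normal subgroup $H\lhd\Delta$, contained in $[\Delta,\Delta]$, and a surjection $\phi\co H\to\Z$ with finitely generated kernel, such that $\phi$ is nonzero on every $\Delta$-conjugate of $\mu^m$. Here $m$ is the least positive integer with $\mu^m\in H$.
\end{lemma}

\begin{proof}
The subgroup $[\Delta,\Delta]$ has finite index, is torsion-free and preserves orientation. By Agol's virtual fibering theorem for right-angled reflection groups \cite{Agol08}, it has a finite-index subgroup $H$ such that $\HH/H$ fibers over the circle. Passing to a further subgroup, we may take $H$ normal in $\Delta$.

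Killing $u,v,x,y$ retracts $\Delta$ onto the infinite dihedral group $\langle a,b\rangle$. This retraction maps $H$ into $\langle\mu\rangle\cong\Z$ and fixes $\mu^m$. So $\mu^m$ is nonzero in $H_1(H;\Q)$, and by normality so are its $\Delta$-conjugates. These fall into finitely many $H$-conjugacy classes. Hence the cohomology classes that vanish on one of them form a finite union of hyperplanes in $H^1(H;\R)$. The classes of fibrations are the nonzero integral points of a nonempty open cone \cite{Thurston}, so we can choose a primitive one, $\phi$, off these hyperplanes.
\end{proof}

Fix $H$, $\phi$ and $m$ as in the lemma. Let $z_1,\dots,z_l$ represent the $H$-conjugacy classes of $\Delta$-conjugates of $\mu^m$, and let $e$ be the greatest common divisor of the $\phi(z_i)$. Let $\Phi=\ker\phi$, and suppose that it is generated by $r$ elements.

Let $p$ be an odd prime dividing none of the $\phi(z_i)$, and put $n=mp$. The kernel $N$ of $\Delta\to\Delta_n$ is the normal closure in $H$ of $z_1^p,\dots,z_l^p$. Hence $\phi(N)=ep\Z$ and $\Phi N=\phi^{-1}(ep\Z)$. Define
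\[ \Gamma_p=\Phi N/N<\Delta_n. \]

\begin{lemma}\label{l:family}
The group $\Gamma_p$ is torsion-free, is generated by $r$ elements, and has index $ep[\Delta:H]$ in $\Delta_n$. It is normalized by a rotation of order $p$.
\end{lemma}

\begin{proof}
It is a quotient of $\Phi$, and it is normal of index $ep$ in $H/N$. The image of $\mu^m$ lies in $H/N$ and is a rotation through $2\pi/p$. It remains to rule out torsion.

An element of finite order in $\Delta_n$ is conjugate into the stabilizer of a point of the wedge. So it is conjugate into the image of one of the following subgroups of $\Delta$:
\[ \langle a,b,u\rangle,\quad\langle a,b,v\rangle,\quad\langle a,u,x\rangle,\quad\langle b,v,y\rangle,\quad\langle x,y\rangle. \]
A torsion element of $\Gamma_p$ is therefore the image of some $gwg^{-1}\in\Phi N$, with $g\in\Delta$ and $w$ in one of these subgroups. Since $H$ is normal, $w\in H<[\Delta,\Delta]$. The last three subgroups meet $[\Delta,\Delta]$ trivially, and the first two meet it inside $\langle\mu\rangle$. So $w=\mu^{mj}$ for some $j$. Now $\phi(gwg^{-1})=j\phi(z_i)$ for some $i$, and this is divisible by $p$. Thus $p$ divides $j$, and $w\in N$.
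\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $M_p=\HH/\Gamma_p$, where $p$ runs over the primes allowed above. As $\Gamma_p$ is torsion-free and preserves the tiling by copies of $P_n$, the manifold $M_p$ decomposes into such copies. Each consists of $2n=2mp$ wedges, so their number is $e[\Delta:H]/2m$, which is independent of $p$. By \eqref{e:atkinson}, the ratio $\vol(M_p)/p$ is bounded above and below by positive constants.

If a subgroup of index $d$ in $\Gamma_p$ embeds in a right-angled Coxeter group, then Lemmas \ref{l:obstruction} and \ref{l:family} give $\log p\le rd\log(2d)$. Since $r$ does not depend on $p$, it follows that $d\ge c'\log p/\log\log p$ for some $c'>0$ and all large $p$. Discarding the small primes completes the proof.
\end{proof}

\begin{remark}
The group $\Delta_n$ preserves the division of the faces of the tiling into tops, bottoms, upper triangles and lower triangles. Merge the tiles in pairs across their tops, color the lower triangles black, and color the remaining faces white. This gives $M_p$ a checkered decomposition in which every black face is a triangle. So the involution $\tau$ cannot be omitted from the hypotheses of Theorem \ref{t:mirrored}, even when $m=3$.
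\end{remark}

\end{document}
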